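# Lifetime and stability threshold of droplet arrays of microwave-dressed polar molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Microwave-dressed polar molecules form arrays of self-bound droplets, which recent Monte Carlo simulations identify as metastable. These simulations give no lifetime, and they leave open why arrays are observed for only one sign of the microwave ellipticity. We treat both questions for well-separated droplets, starting from the full many-body Schrödinger equation. Provided each droplet has a finite break-up energy, we prove that arrays in suitable weak traps are excited states that survive for times exponentially long in the number of molecules. We also determine exactly which traps hold a linear array. Relative to the repulsive axis, the squared trap frequencies along the attractive and neutral axes must exceed $7\Lambda/3$ and $5\Lambda/3$, where $\Lambda\ge1$ depends only on the relative droplet sizes. When either inequality is reversed, the array buckles on the time scale of the trap period. The trap of the NaCs experiment admits such arrays for positive ellipticity and excludes them for negative ellipticity.

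---

Ordered patterns in quantum matter need not be ground states, and their relevance then depends on how long they last. Microwave shielding has brought this question to polar molecules, which can now be condensed [1] and given strong dipolar interactions without any axis of rotational symmetry [2]. In NaCs, a slow increase of the microwave ellipticity $\xi$ produces linear arrays of two to four self-bound droplets for $\xi>0$, but a single droplet for $\xi<0$ [3]. Multi-droplet states have also been seen with static-field shielding [4].

Ciardi, Schindewolf, Langen, and Pohl [5] reproduced the arrays in path-integral simulations of 1200 molecules. They found that a single droplet has lower energy and concluded that the arrays are metastable. This evidence concerns Monte Carlo sampling, which has no access to real time. Subsequent ground-state simulations, in which the trap was relaxed, found arrays for both signs of $\xi$ and left the observed asymmetry unresolved [6]. Extended mean-field theory describes droplets with this interaction [7], as well as ground-state arrays of dipolar atoms [8], but it is not controlled for strongly correlated molecules. The general theory of metastable quantum states in Ref. [9] requires lattice models with local interactions.

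Here, we prove real-time metastability of well-separated droplet arrays for the Hamiltonian of Ref. [5], without a mean-field approximation. We bound the decay through all channels at once, including merging, evaporation, and the tunnelling of molecules between droplets. We then find the exact condition on the trap under which a linear array is metastable, and show that the array buckles when this condition is reversed. The proofs are given in the End Matter.

We consider $N$ bosons in units $\hbar=m=1$, with

$$
H=\sum_{i}\Big[-\tfrac12\nabla_i^2+V(\mathbf r_i)\Big]+\sum_{i<j}U(\mathbf r_i-\mathbf r_j), \tag{1}
$$

$$
U(\mathbf r)=\frac{C_6}{r^6}+D\,w(\mathbf r),\qquad w(\mathbf r)=\frac{x^2-y^2}{r^5}. \tag{2}
$$

The trap is $V=\frac12\omega^2(x^2+\lambda_y^2y^2+\lambda_z^2z^2)$, and $D=C_3|\sin2\xi|$. We always call the repulsive axis $x$, so reversing $\xi$ exchanges the two in-plane trap frequencies. As in Ref. [5], $l=(C_6/D)^{1/3}$ and $C=D/l$.

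Only two properties of an isolated droplet enter. Let $H_n^{\rm int}$ be the free-space Hamiltonian of $n$ molecules with the centre of mass removed, and let $E(n)$ be the bottom of its spectrum. The first property is the break-up energy

$$
\Delta_n=\min_{1\le k<n}\big[E(k)+E(n-k)-E(n)\big]. \tag{3}
$$

We assume that $\Delta_n\ge\Delta>0$ for the droplets in question. The second property is a radius. Write $\mathbf u_i$ for positions relative to the centre of mass, and let $f=\max_i|\mathbf u_i|$. We call $L\ge\max\{l,\Delta^{-1/2}\ln N\}$ a radius of the droplet if

$$
H_n^{\rm int}\ge E(n)+\Delta/2\quad\text{on states that vanish where } f\le L. \tag{4}
$$

This is not a further assumption. We prove that, for every $n\le N$ with $\Delta_n\geq\Delta$, one may take

$$
L=36Nr_0,\qquad r_0=\max\{l,\,(D/\Delta)^{1/3},\,7\Delta^{-1/2}\}. \tag{5}
$$

The linear growth of this bound with $N$ is what allows us to treat large droplets.

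An array consists of $M\ge2$ droplets with $n_\alpha=\nu_\alpha N\ge2$ molecules each. The trap and the dipolar repulsion set a length, an energy, and an effective Planck constant,

$$
d=\Big(\frac{ND}{\omega^2}\Big)^{1/5},\qquad B=\frac{N^2D}{d^3},\qquad h=\frac{\omega}{B}=\Big(\frac{d}{N^3D}\Big)^{1/2}. \tag{6}
$$

Point droplets at positions $d\mathbf X_\alpha$ would have the energy $B\phi$, where

$$
\phi=\frac12\sum_\alpha\nu_\alpha\big(X_\alpha^2+\lambda_y^2Y_\alpha^2+\lambda_z^2Z_\alpha^2\big)+\sum_{\alpha<\beta}\nu_\alpha\nu_\beta\,w(\mathbf X_\alpha-\mathbf X_\beta). \tag{7}
$$

We call a configuration $\mathbf X^*$ *stable* if it is a local minimum of $\phi$ with positive definite Hessian.

Let $\Omega$ be the region of configuration space in which the molecules form $M$ compact groups near the points $d\mathbf X_\alpha^*$, as specified in Eq. (18). Let $H_\Omega$ be $H$ with hard walls on the boundary of $\Omega$. An *array state* is any normalized superposition of eigenstates of $H_\Omega$ that lie within $cB$ of its lowest level. The walls serve only to define initial states, which then evolve under the full $H$. The positive constants $c$, $K$, and $\epsilon$ depend only on $\phi$ and $\mathbf X^*$.

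**Theorem 1.** *Let $\mathbf X^*$ be stable, let all droplets have break-up energy at least $\Delta$ and radius $L$, and suppose that*

$$
\max\{L/d,\;B/\Delta,\;h\}\le\epsilon. \tag{8}
$$

*(i) For every array state, the probability of finding the molecules in $\Omega$ at time $t$ obeys*

$$
p(t)\ge1-K\Big(1+\frac{ND\,t}{d\sqrt{C_6}}\Big)e^{-S},\qquad S=c\min\Big\{\frac1h,\;d\sqrt\Delta\Big\}. \tag{9}
$$

*(ii) Every array state lies at least $B$ above the ground state of $H$.*

*(iii) Suppose the droplet of all $N$ molecules also has break-up energy at least $\Delta$ and radius $L$. Then the ground state is a single droplet: the probability that any molecule is farther than $L+s$ from the centre of mass is at most $4e^{-s\sqrt{\Delta/2}}$.*

The two terms in $S$ correspond to the two ways an array can decay. A whole droplet can tunnel through the dipolar barrier, with an action of order $1/h$. Alternatively, molecules can leave a droplet and cross the empty gap, with an action at least of order $d\sqrt\Delta$.

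Now fix the interaction, the fractions $\nu_\alpha$, and $\Delta$. By Eq. (5), the condition (8) holds for large $N$ whenever $d$ is at least a large constant times $N$ and $d\ll N^3$. At the lower end of this window $\omega\propto N^{-2}$, and the lifetime is at least $e^{cN}$, with $c$ now depending on the interaction and on $\Delta$. For $d\propto N^\gamma$ with $1<\gamma<3$, it is at least $\exp(cN^{(3-\gamma)/2})$. The theorem holds whether the droplets are liquid or crystalline, and it needs no gap to their internal excitations.

The binding assumption is mild. Equation (8) can be met by some trap as soon as $N^4D^2\Delta$ and $N^2C$ exceed a constant. For any given droplet sizes, we prove that this is the case at sufficiently large $C$. At fixed $C$, a positive surface energy suffices: if $E(n)\ge e_0n+2\Delta$ for all $n$, with $e_0$ the bulk energy per molecule, then $\Delta_n\ge\Delta$ for infinitely many $n$. For the experimental range of $\xi$ we do not prove binding. There the evidence is numerical and experimental [3,5,6].

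Theorem 1 reduces metastability to a classical question, which we can answer exactly for linear arrays. For each ordering of the droplets, $\phi$ has one equilibrium on the $x$-axis. At this equilibrium, let $\Lambda$ be the largest eigenvalue of the matrix

$$
(\mathsf Av)_\alpha=3\sum_{\beta\ne\alpha}\nu_\beta\,\frac{v_\alpha-v_\beta}{|X_\alpha-X_\beta|^5}. \tag{10}
$$

It depends only on the ordered fractions $\nu_\alpha$.

**Theorem 2.** *A collinear equilibrium is stable if and only if it lies along the repulsive axis and*

$$
\lambda_y^2>\tfrac73\Lambda,\qquad\lambda_z^2>\tfrac53\Lambda. \tag{11}
$$

*Always $\Lambda\ge1$, with equality for two droplets of any sizes. For three droplets with sizes in the ratio $\mu:1:\mu$, one has $\Lambda=16(1+2\mu)/(16+\mu)$. If $3/7<\lambda_y^2<7/3$, no arrangement of two or more droplets is stable, whatever its shape.*

Any number of droplets can therefore be held by sufficiently anisotropic confinement. The instability at the threshold is the counterpart of the zigzag transition of ion strings and dipolar chains [10]. Broken rotational symmetry splits the value $2$, which the same calculation gives for an antidipolar interaction, into $7/3$ and $5/3$.

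To show that the threshold also governs the quantum dynamics, we derive Newton's equations for the droplets.

**Theorem 3.** *Fix the interaction, $\Delta$, and the fractions $\nu_\alpha$. Let $N\to\infty$ through values for which all $\Delta_{n_\alpha}\ge\Delta$, with $d\propto N^\gamma$ and $7/5<\gamma<3$. Let $\mathbf X(\tau)$ solve $\nu_\alpha\ddot{\mathbf X}_\alpha=-\nabla_\alpha\phi$ without collisions for $0\le\tau\le\tau_0$. Prepare each droplet in its internal ground state confined to $f<3L$, with $L$ from Eq. (5), and the centres in a Gaussian packet on this trajectory. Then, with probability tending to one, the droplets are intact at time $\tau/\omega$, and their centres are within $o(d)$ of $d\mathbf X_\alpha(\tau)$. The same holds with the trap switched off.*

If either inequality in Eq. (11) is reversed, the equilibrium has an unstable manifold. A perturbation of small relative size $\delta$ along it destroys the array in a time of order $\omega^{-1}\ln(1/\delta)$. The lifetime thus drops from exponentially many trap periods to a logarithmic number across the threshold.

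Theorem 3 also justifies, in this limit, the treatment of droplets as classical bodies, which was adopted for time-of-flight expansion in Ref. [5] and for vibrations of atomic arrays in Ref. [11]. For example, two droplets sit at the distance $d_{12}=3^{1/5}d$. After release they approach the relative velocity $\sqrt{2/3}\,\omega d_{12}$.

We now compare with the NaCs trap, whose nominal frequencies are $(15,27,53)$ Hz [3].

- For $\xi>0$, one has $\lambda_y^2=3.24$ and $\lambda_z^2=12.5$. Two droplets are stable for any division of the molecules, with relative vibrations at $33.5$, $14.3$, and $49.3$ Hz. Three droplets in the ratio $\mu:1:\mu$ are stable for $\mu\lesssim0.20$.
- For $\xi<0$, one has $\lambda_y^2=0.31$. No linear array is stable, for any number of droplets, any sizes, or any orientation.

This is the asymmetry seen in the experiment. In our analysis it is caused by the trap, which is consistent with its absence in the simulations of Ref. [6] after the trap was relaxed.

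The comparison is an extrapolation, however. In the experiment $h\approx10^{-4}$, but the discs are not small compared with their spacing and $B/\Delta$ is large, so Eq. (8) does not hold. Three equal point droplets would need $\lambda_y^2>112/17$, so the longer observed arrays presumably rely on the finite size of the discs. Our results also leave out inelastic loss, thermal evaporation, the formation of the array during the ramp, and the question of crystalline order raised in Ref. [5].

In summary, we have shown that well-separated arrays of bound molecular droplets are metastable under the exact many-body dynamics. Their lifetime can grow exponentially with the number of molecules, although they are not the ground state. Whether a linear array exists is decided by two inequalities on the trap frequencies, which contain neither the ellipticity's magnitude nor the short-range interaction.

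These inequalities suggest a direct test. A pair of well-separated droplets should have a transverse mode that softens as $(\omega_y^2-7\omega_x^2/3)^{1/2}$, and it should slide together once $\omega_y/\omega_x$ is lowered through $\sqrt{7/3}\approx1.53$. Conversely, reversing the in-plane anisotropy of the trap should produce arrays at negative ellipticity. Extending the lifetime bound to discs as large as their spacing remains open.

## End Matter

All Hamiltonians are defined as quadratic forms. Since $U\ge-D^2/(4C_6)$, the total potential energy is at least $v_0=-N^2D^2/(8C_6)$. The lowest bosonic energy equals the lowest energy without any symmetry constraint, so lower bounds involving $E(n)$ apply to all wave functions. The constants $c$ and $K$ may change from line to line.

We use the localization identity [12]. For $A=-\frac12\nabla^2+v$ and a real, bounded Lipschitz function $g$,

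$$
\langle g\psi,Ag\psi\rangle=\mathrm{Re}\,\langle g^2\psi,A\psi\rangle+\tfrac12\big\||\nabla g|\psi\big\|^2. \tag{12}
$$

### Droplet radius

To prove Eq. (5), we show that an extended configuration can be cut cheaply by a plane. For an axis $a\in\{x,y,z\}$ and a plane at position $b$ along it, define

$$
Q_{a,b}=\sum_{i=1}^n\Big(\frac{r_0}{|u_i^a-b|}\Big)^{3/2}. \tag{13}
$$

Set $g_{a,b}=\min\{1,(2-Q_{a,b})_+\}$ if there are molecules on both sides of the plane, and $g_{a,b}=0$ otherwise. This function is Lipschitz, because it vanishes whenever a molecule is close to the plane.

The positions $b$ within $r_0$ of some molecule have measure at most $2nr_0$. The integral of $Q_{a,b}$ over all other $b$ is at most $4nr_0$. The set where $Q_{a,b}>1$ therefore has measure at most $6nr_0$ per axis. If $f>36nr_0$, the extents of the configuration along the three axes add up to more than $36nr_0$. Hence

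$$
\mathcal Z=\sum_a\int g_{a,b}^2\,db\ge18nr_0 .
$$

The gradient of $g_{a,b}$ vanishes unless $1\le Q_{a,b}\le2$, and there

$$
|\nabla g_{a,b}|^2\le\frac{9}{4r_0^2}\sum_i\Big(\frac{r_0}{|u_i^a-b|}\Big)^{5}\le\frac{9\,Q_{a,b}^{10/3}}{4r_0^2}<\frac{23}{r_0^2}.
$$

The functions $J_{a,b}=g_{a,b}/\sqrt{\mathcal Z}$ form a quadratic partition of unity. The localization error in Eq. (12) is

$$
\frac12\sum_a\int|\nabla J_{a,b}|^2db\le\frac1{2\mathcal Z}\sum_a\int|\nabla g_{a,b}|^2db\le\frac{23}{2r_0^2}\le\frac\Delta4 .
$$

On each connected part of the support of $J_{a,b}$, the plane divides the molecules into two fixed nonempty groups. Their own energies add up to at least $E(n)+\Delta$. Two molecules on opposite sides, at distances $s_i$ and $s_j$ from the plane, have

$$
U\ge-\frac{D}{(s_i+s_j)^3}\ge-\frac{D}{8(s_is_j)^{3/2}}.
$$

Let $Q_\pm$ be the contributions of the two sides to Eq. (13). Since $Q_++Q_-\le2$, the interaction between the groups is at least $-DQ_+Q_-/(8r_0^3)\ge-\Delta/8$. Altogether $H^{\rm int}_n\ge E(n)+\Delta-\Delta/8-\Delta/4$, which gives Eq. (4).

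### Tunnelling bound

We need a version of Agmon's estimate [13] that holds for a whole spectral subspace, independently of its dimension.

**Lemma.** *Let $A=-\frac12\nabla^2+v$ with $v\ge v_0$, possibly with hard walls. Let $P$ project onto finitely many eigenstates with energies at most $E_1$. Let $|\nabla F|\le1$, and suppose that $A\ge E_1+\delta$ on states that vanish where $F\le a$. Put $\kappa=\sqrt{\delta/2}$ and $g=e^{\kappa(F-a)_+}-1$. Then every normalized $\psi=P\psi$ satisfies*

$$
\|g\psi\|\le1,\qquad\|g\nabla\psi\|\le3\sqrt{E_1-v_0+\delta}. \tag{14}
$$

*Proof.* We may cap $F$ at a large value and remove the cap at the end. Let $\psi=P\psi$ be a normalized eigenvector of $Pg^2P$ with the largest eigenvalue $\zeta$. Since $A\psi$ lies in the range of $P$,

$$
\langle g^2\psi,A\psi\rangle=\zeta\langle\psi,A\psi\rangle\le\zeta E_1 .
$$

With $|\nabla g|\le\kappa(g+1)$, Eq. (12) gives $\delta\zeta\le\frac\delta4(\sqrt\zeta+1)^2$. Thus $\zeta\le1$, which is the first bound.

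For general $\psi=P\psi$, apply Eq. (12) to $A-v_0$, and apply the first bound to both $\psi$ and $(A-v_0)\psi$. This yields $\frac12\|\nabla(g\psi)\|^2\le E_1-v_0+\delta$. Together with $\||\nabla g|\psi\|\le2\kappa$, it gives the second bound. ∎

By Eq. (4), the essential spectrum of $H_n^{\rm int}$ starts no lower than $E(n)+\Delta/2$ (Persson's theorem [12]), so a ground state exists. The Lemma applies to it with $F=f$, $a=L$, and $\delta=\Delta/2$. For $\rho\ge2L$ and large $\rho\sqrt\Delta$, cutting this state off linearly between $f=\rho$ and $f=3\rho/2$ therefore gives, by Eq. (12), an energy of at most

$$
E(n)+K\rho^{-2}e^{-\rho\sqrt\Delta/2}. \tag{15}
$$

### Lifetime and ground state

We prove Theorem 1 by comparison with a walled problem, as in the theory of shape resonances [14], keeping all constants independent of $N$.

Assign the molecules to groups with centres $d\mathbf X_\alpha$, internal coordinates $\mathbf u_i$, and radii $f_\alpha$. Then, exactly,

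$$
H=\sum_\alpha H^{\rm int}_{n_\alpha}+H_{\rm cm}+T,\qquad H_{\rm cm}=B\Big[-\sum_\alpha\frac{h^2}{2\nu_\alpha}\nabla_{\mathbf X_\alpha}^2+\phi\Big]. \tag{16}
$$

The remainder $T$ contains $\sum_iV(\mathbf u_i)$, the $C_6$ terms between groups, and the finite-size corrections to their dipolar interaction. The first-order corrections vanish because $\sum\mathbf u_i=0$ in each group. If the centres are separated by order $d$ and all $f_\alpha\le\rho\ll d$, Taylor's theorem gives

$$
|T|\le KB\big(\rho^2/d^2+l^3/d^3\big). \tag{17}
$$

Let $q^2=\sum_\alpha\nu_\alpha|\mathbf X_\alpha-\mathbf X^*_\alpha|^2$ and $\phi^*=\phi(\mathbf X^*)$. Choose a small $\eta$ and then $0<\beta\le1$, such that $\phi\ge\phi^*$ for $q\le3\eta$ and $\phi\ge\phi^*+4\beta$ for $\eta\le q\le3\eta$. Define

$$
\Omega=\{q<3\eta,\ \ f_\alpha<3\sigma d\ \text{ for all }\alpha\}. \tag{18}
$$

Take $\sigma$, and then $\epsilon$, so small that $|T|\le\beta B/2$ on $\Omega$ and $L\le\sigma d/2$. For small $\eta$ and $\sigma$, different assignments of molecules to groups give disjoint regions. We understand $\Omega$ as their union and work with symmetric functions throughout.

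Put $E_*=\sum_\alpha E(n_\alpha)+B\phi^*$. As a trial state, take the droplets of Eq. (15) with $\rho=\sigma d$, times a smooth packet of width $\sqrt h$ around $\mathbf X^*$. The packet costs $KhB$. Since $B=1/(Nh^2d^2)$ and $d\sqrt\Delta\ge\epsilon^{-1}\ln N$, the truncation costs at most $Kh^2B$. The lowest level of $H_\Omega$ is thus at most $E_*+3\beta B/4$.

Let $P$ project onto the levels of $H_\Omega$ up to $E_1=E_*+\beta B$. With $c\le\beta/4$, its range contains all array states. There are two kinds of barrier.

- On states vanishing where $q\le\eta$, we have $H_\Omega\ge E_1+2\beta B$. Apply the Lemma with $F=\sqrt N\,d\,q$, which has unit gradient. Where $q\ge2\eta$, the exponent is at least $\eta d\sqrt{\beta NB}=\eta\sqrt\beta/h$.
- On states vanishing where $f_\alpha\le\sigma d$, Eq. (4) and $B\le\epsilon\Delta$ give $H_\Omega\ge E_1+\Delta/4$. Apply the Lemma with $F=f_\alpha$. Where $f_\alpha\ge2\sigma d$, the exponent is at least $\sigma d\sqrt{\Delta/8}$.

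Let $\chi$ be a product of $M+1$ linear ramps. It equals one where $q\le2\eta$ and all $f_\alpha\le2\sigma d$, vanishes outside $\Omega$, and has $|\nabla\chi|\le K/d$. Note that $B\le\Delta\le-E(n_\alpha)\le|v_0|$. Equation (14) then bounds the norms of every normalized $\psi=P\psi$ and of $\nabla\psi$, on the set where $\chi<1$, by $Ke^{-S}$ and $K\sqrt{|v_0|}\,e^{-S}$.

Now let $\psi_t=e^{-iH_\Omega t}\psi$, $\Psi_t=e^{-iHt}\psi$, and $I(t)=\langle\chi\psi_t,\Psi_t\rangle$. The potential terms cancel in the derivative, leaving

$$
\dot I=\frac i2\int\nabla\chi\cdot\big(\Psi_t\nabla\bar\psi_t-\bar\psi_t\nabla\Psi_t\big). \tag{19}
$$

The state $\psi_t$ stays in the range of $P$, and energy conservation gives $\|\nabla\Psi_t\|^2\le2(E_1-v_0)$. Hence $|\dot I|\le K\sqrt{|v_0|}\,e^{-S}/d$. Since $I(0)\ge1-Ke^{-2S}$ and $p(t)\ge|I(t)|^2$, part (i) follows.

For part (ii), every array state has energy at least $E_*-B/2$. The function $\phi$ is unbounded below as two centres approach along $y$, so there is a collision-free $\mathbf X'$ with $\phi(\mathbf X')\le\phi^*-2$. The trial state above, placed at $\mathbf X'$ with a suitably small $\sigma$, has energy at most $E_*-3B/2$.

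For part (iii), separate the total centre of mass, which is exact in a harmonic trap. By Eq. (15) with $\rho=\sigma d$, the lowest level of $H_N^{\rm int}+\sum_iV(\mathbf u_i)$ is at most $E(N)+KB\le E(N)+\Delta/4$. By Eq. (4), the Lemma applies with $a=L$ and $\delta=\Delta/4$, and it gives the stated tail. ∎

### Trap criterion

We prove Theorem 2. For collinear positions $\mathbf X_\alpha=s_\alpha\mathbf e$ with fixed $s_\alpha$,

$$
\phi=a\,(e_x^2+\lambda_y^2e_y^2+\lambda_z^2e_z^2)+b\,w(\mathbf e),\qquad a,b>0 .
$$

An equilibrium requires $w(\mathbf e)>0$. Minimize over $|\mathbf e|$ and write $p_j=e_j^2/|\mathbf e|^2$. Up to a constant, this gives

$$
\ln\phi=\tfrac25\ln(p_x-p_y)+\tfrac35\ln(p_x+\lambda_y^2p_y+\lambda_z^2p_z).
$$

This function is concave on the simplex of the $p_j$, so a strict local minimum must be a vertex. Only the vertex $p_x=1$ has $w>0$. A stable line through the origin is therefore the $x$-axis. Every collinear equilibrium does pass through the origin, because summing the forces shows that its centre of mass lies there.

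On the $x$-axis, with the order fixed, $\phi$ is strictly convex and diverges at collisions and at infinity. It therefore has one equilibrium, at which the transverse forces vanish by symmetry. The force balance reads $\mathsf AX=X$, so $\Lambda\ge1$.

On this axis $\nabla\nabla w=\mathrm{diag}(12,-7,-5)/|x|^5$. As for ion strings [10], the mass-weighted Hessian then splits into three blocks built from one nonnegative matrix:

$$
1+4\mathsf A,\qquad\lambda_y^2-\tfrac73\mathsf A,\qquad\lambda_z^2-\tfrac53\mathsf A .
$$

They are positive definite exactly when Eq. (11) holds.

For $M=2$, the matrix $\mathsf A$ has rank one, so $\Lambda=1$. For sizes $\mu:1:\mu$, the eigenvectors $(1,0,-1)$ and $(1,-2\mu,1)$ have eigenvalues in the ratio $(1+\mu/16):(1+2\mu)$. The first eigenvalue equals one, which gives the stated $\Lambda$.

Finally, take any equilibrium and let $\phi_w$ be the interaction part of $\phi$. Stationarity under dilation gives $3\phi_w=\sum_\alpha\nu_\alpha(X_\alpha^2+\lambda_y^2Y_\alpha^2+\lambda_z^2Z_\alpha^2)$. Under a rotation about $z$ by an angle $\theta$, we have $\partial_\theta^2\phi_w=-4\phi_w$. Adding the trap term gives

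$$
\partial_\theta^2\phi=\sum_\alpha\nu_\alpha\Big[\big(\lambda_y^2-\tfrac73\big)X_\alpha^2+\big(1-\tfrac73\lambda_y^2\big)Y_\alpha^2-\tfrac43\lambda_z^2Z_\alpha^2\Big].
$$

This is negative for $3/7<\lambda_y^2<7/3$, so the equilibrium is unstable. ∎

### Classical dynamics

We prove Theorem 3. Here constants may depend on the interaction, on $\Delta$, and on the trajectory.

Let $G_t$ be the Gaussian of width $O(\sqrt h)$ that solves the Schrödinger equation for $H_{\rm cm}$ with $\phi$ replaced by its second-order Taylor polynomial at $\mathbf X(\omega t)$ [15]. Cut it off smoothly at a small fixed distance from the trajectory, which causes an error exponentially small in $1/h$. The cubic remainder of $\phi$ gives

$$
\|(i\partial_t-H_{\rm cm})G_t\|\le KBh^{3/2}=K\omega\sqrt h .
$$

Let $\varphi_\alpha$ be the ground state of $H^{\rm int}_{n_\alpha}$ with a wall at $f_\alpha=3L$, and let $E'_\alpha$ be its energy. By Eq. (15), $E'_\alpha\le E(n_\alpha)+\Delta/4$. The Lemma then shows that $\varphi_\alpha$ and its gradient have norm $O(e^{-cN})$ where $f_\alpha\ge2L$.

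Set $\psi_t=e^{-it\sum_\alpha E'_\alpha}\,G_t\prod_\alpha\varphi_\alpha$, symmetrized over the disjoint assignments of molecules. Let $\chi$ ramp from one to zero for $2L\le f_\alpha\le3L$, and let $\Psi_t=e^{-iHt}\psi_0$. The calculation of Eq. (19) now has two further terms, from the residual of $G_t$ and from $T$. Equation (17) with $\rho=3L$ gives

$$
\frac{|\dot I|}{\omega}\le K\Big(\sqrt h+\frac{L^2}{hd^2}+\frac{e^{-cN}}{\omega}\Big).
$$

The first two terms scale as $N^{(\gamma-3)/4}$ and $N^{(7-5\gamma)/2}$, and $1/\omega$ is a power of $N$. All three vanish for $7/5<\gamma<3$. Thus $I\to1$ and $\|\Psi_t-\psi_t\|\to0$, uniformly for $\omega t\le\tau_0$. The argument is unchanged if the trap is removed from $H$ and $\phi$. ∎

### Binding condition

With $L$ from Eq. (5), the inequality $L\le\epsilon d$ already implies $B/\Delta\le N^2r_0^3/d^3\le\epsilon$. Equation (8) therefore reduces to

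$$
36Nr_0/\epsilon\le d\le\epsilon^2N^3D .
$$

This window is nonempty when $N^2C$ and $N^4D^2\Delta$ exceed a constant.

For strong coupling, measure lengths in units of $l$. At fixed $n$, the quantity $l^2E(n)/C$ tends to the classical minimum $E_{\rm cl}(n)$ of $\sum_{i<j}(r_{ij}^{-6}+w)$ as $C\to\infty$. Suppose classical minimizers exist for all sizes below $n$. Two of them placed far apart along $y$ attract, so $E_{\rm cl}(n)<E_{\rm cl}(k)+E_{\rm cl}(n-k)$. This strict inequality prevents a minimizing sequence from splitting, so a minimizer also exists for $n$. By induction, the inequality holds for all $n$. Hence $D^2\Delta_n$ grows as $C^3$, and Theorem 1 applies to any given droplet sizes at sufficiently large $C$.

At fixed coupling, write $E(n)=e_0n+s(n)$ with $s(n)/n\to0$, and suppose that $s(n)\ge2\Delta$ for all $n$. The positive sequence $[s(n)-\Delta]/n$ tends to zero, so for infinitely many $n$ it is smaller than all earlier terms. For these $n$ and all $k<n$,

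$$
s(k)\ge\Delta+\frac kn\,[s(n)-\Delta].
$$

Adding this inequality for $k$ and $n-k$ gives $\Delta_n\ge\Delta$. Arrays of equal droplets with these sizes provide the sequence $N\to\infty$ used in the main text.
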